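# Hecke–Clifford algebras and spin affine Hecke algebras beyond type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that the finite and affine Hecke–Clifford algebras of the symmetric group are tensor products of a Clifford algebra with a spin Hecke algebra. We extend both algebras, their basis theorems and Wang's isomorphism to all finite and affine Weyl groups of classical type. In types $B$ and $D$ this quantizes the degenerate algebras of Khongsap and Wang. We also construct spin affine Hecke algebras, with PBW bases, for every Coxeter group of finite rank.

## 1. Introduction

### Previously known results

Put $\varepsilon=q-q^{-1}$. Wang [W1] introduced the spin Hecke algebra $\mathcal H_n^-$ of $S_n$, with odd generators $R_i$ and relations
$$R_i^2=-2-\varepsilon^2,\qquad R_iR_j=-R_jR_i\ \ (|i-j|>1),\qquad R_iR_{i+1}R_i-R_{i+1}R_iR_{i+1}=\varepsilon^2(R_{i+1}-R_i).$$
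He also introduced an affine version $\widehat{\mathcal H}_n^-$, with further generators $p_i,q_i$. His main theorem [W1, Theorems 3.1 and 5.1] gives superalgebra isomorphisms
$$\mathcal Hc_n\cong \mathcal C_n\otimes\mathcal H_n^-,\qquad \widehat{\mathcal H}c_n\cong \mathcal C_n\otimes\widehat{\mathcal H}_n^-. \tag{1}$$
Here $\mathcal C_n$ is the Clifford algebra, and the left sides are the Hecke–Clifford algebras of Olshanski [O] and Jones–Nazarov [JN].

For other Weyl groups, (1) is known to my knowledge only in degenerate form, where the Coxeter relations are not deformed. Khongsap and Wang [KW1] proved the degenerate affine version in types $B$ and $D$. Rational and trigonometric double affine versions are in [W2, KW2, Kh]. Two problems left open in [KW1, §1.4] are to quantize the algebras of types $B$ and $D$, and to reach the exceptional Weyl groups. Later analogues of (1), for quiver Hecke superalgebras [KKT] and for tensor product algebras [M], are built on the symmetric group.

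Etingof and Rains [ER] determined which deformations of the Coxeter relations alone, without affine generators, are flat. We use their theorem in Lemma 5.

### What is new

1. **Theorem 2** extends both isomorphisms (1), with bases, to the types $B_n$, $D_n$, $\widetilde A_{n-1}$, $\widetilde B_n$, $\widetilde C_n$ and $\widetilde D_n$, over any commutative ring containing $\frac12$. There are four free parameters in type $B_n$, two in type $D_n$ and eight in type $\widetilde C_n$. The affine diagrams give non-degenerate double affine algebras, at level zero.
2. **Corollary 3** shows that these algebras solve the quantization problem of [KW1].
3. **Theorem 1** gives necessary and sufficient conditions for a PBW basis in a larger family of spin algebras, containing both the quantum and the degenerate ones.
4. **Theorem 4** extends Wang's algebra $\widehat{\mathcal H}_n^-$ and its basis theorem to all Coxeter groups, including the exceptional and non-crystallographic ones.

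The Hecke–Clifford presentation needs coordinates permuted up to sign by the group, so I claim it only in classical types.

## 2. Definitions and statements

Throughout, $\Bbbk$ is a commutative ring and $(W,S)$ is a Coxeter system with $S$ finite. We write $\{x,y\}=xy+yx$ and $[x,y]=xy-yx$. Tensor products of superalgebras follow the sign rule.

### 2.1. Spin braid relations

Fix $a_s\in\Bbbk$ for $s\in S$, with $a_s=a_t$ when $m_{st}$ is odd. For each pair $s\ne t$ with $m=m_{st}<\infty$, fix a monic polynomial $F_{st}=F_{ts}\in\Bbbk[y]$ of degree $\lfloor m/2\rfloor$. Put $Y=Y_{st}=\{R_s,R_t\}$ and
$$r_{st}=\begin{cases}F_{st}(Y)& m\text{ even},\\ (R_s-R_t)F_{st}(Y)& m\text{ odd}.\end{cases}$$
Let $H^-$ be the superalgebra with odd generators $R_s$ and relations
$$R_s^2=a_s,\qquad r_{st}=0. \tag{2}$$
For $m=3$ and $F_{st}=y+a_s-\Omega$, the second relation reads $R_sR_tR_s-R_tR_sR_t=\Omega(R_s-R_t)$.

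Choose a reduced word for each $w\in W$, and let $R_w$ be the corresponding product. An algebra generated by an algebra $B$ and the $R_s$ is called **PBW** if it is a free left $B$-module with basis $\{R_w\}_{w\in W}$.

### 2.2. Classical diagrams

We use signed indices $\pm1,\dots,\pm n$ and two kinds of nodes.

- A **crossing** has a label $(i,j)$ with $|i|\neq|j|$. The labels $(i,j)$ and $(-j,-i)$ denote the same node. Its support is $\{|i|,|j|\}$.
- A **wall** has a label $(j)$. Its support is $\{|j|\}$.

A **classical diagram** $S$ consists of the crossings $(i,i+1)$ for $1\le i<n$, together with one of the following:

- the crossing $(n,1)$; or
- at most one of the nodes $(n)$, $(n-1,-n)$, and at most one of the nodes $(-1)$, $(-2,1)$.

We assume $n\ge 2+\nu$, where $\nu$ is the number of added crossings. Every pair of distinct nodes is then of exactly one of the following kinds.

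| kind | description | $m_{st}$ |
|---|---|---|
| distant | disjoint supports, not both walls | 2 |
| chain | $(i,j),(j,l)$ with $\lvert i\rvert,\lvert j\rvert,\lvert l\rvert$ distinct | 3 |
| fork | $(i,j),(i,-j)$ | 2 |
| corner | $(i,j),(j)$ | 4 |
| two walls | $(i),(j)$ | 2 |

The resulting groups $W$ are the Weyl groups of types $A_{n-1},B_n,D_n,\widetilde A_{n-1},\widetilde B_n,\widetilde C_n,\widetilde D_n$. There is a homomorphism $W\to S_n$ sending a crossing to the transposition of its support and a wall to $1$.

### 2.3. Spin affine Hecke algebras of classical type

Fix a classical diagram, $\varepsilon\in\Bbbk$, $f\in\Bbbk[x]$, and $d_t\in\Bbbk[x]$ for each wall $t$. We use the divided differences
$$f[x_1,x_2]=\frac{f(x_1)-f(x_2)}{x_1-x_2},\qquad f[x_1,x_2,x_3]=\sum_{\rm cyc}\frac{f(x_1)}{(x_1-x_2)(x_1-x_3)}.$$
Let $B$ be generated over the central even subalgebra $P=\Bbbk[p_1,\dots,p_n]$ by odd elements $q_1,\dots,q_n$, with
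$$q_i^2=f(p_i),\qquad q_iq_j=-q_jq_i\quad(i\ne j).$$
Put $p_{-i}=p_i$ and $q_{-i}=q_i$.

The algebra $\widehat H^-$ is generated by $B$ and the $R_s$, subject to (2) and the following relations. Each $R_s$ commutes with $p_l$ and anticommutes with $q_l$ for $l$ outside the support of $s$. For either label $(i,j)$ of a crossing $s$, and for a wall $t=(j)$,
$$R_sp_i=p_jR_s+\varepsilon(q_i-q_j),\qquad R_sq_i=-q_jR_s+\varepsilon f[p_i,p_j], \tag{3}$$
$$R_tp_j=p_jR_t,\qquad R_tq_j=-q_jR_t+d_t(p_j). \tag{4}$$

**Theorem 1.** *The algebra $\widehat H^-$ is PBW if and only if the following polynomial identities hold:*

- *$F_{st}(y)=y$ for every distant pair;*
- *$F_{st}(y)=y+a_s-\varepsilon^2f[x_1,x_2,x_3]$ for every chain;*
- *$F_{st}(y)=y^2-\varepsilon\, d_t[x_1,x_2]\,y+F_{st}(0)$ for every corner, where $t$ is the wall.*

*There is no condition for a fork or for two walls. When these identities hold, $\widehat H^-=B\otimes H^-$ as a $\Bbbk$-module.*

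The left sides do not involve the $x_i$. So if $\varepsilon$ is not a zero divisor, a chain forces $\deg f\le2$ and a corner forces $\deg d_t\le 1$.

### 2.4. Hecke–Clifford algebras and the isomorphism theorem

Assume $\frac12\in\Bbbk$ and fix a classical diagram. Choose elements of $\Bbbk$ as follows: $\varepsilon$; two parameters $h,h'$ for each wall; and one parameter $\kappa$ for each fork, each corner and each pair of walls.

The superalgebra $\widehat{HC}$ has odd generators $c_1,\dots,c_n$ and commuting even generators $X_1^{\pm1},\dots,X_n^{\pm1}$, with
$$c_i^2=1,\quad c_ic_j=-c_jc_i,\quad X_ic_i=c_iX_i^{-1},\quad X_ic_j=c_jX_i\qquad(i\ne j). \tag{5}$$
The $c_i$ generate $\mathcal C_n$. Put $c_{-i}=-c_i$ and $X_{-i}=X_i^{-1}$.

There are further even generators: $K_j$ for each wall $(j)$, and $T_{ij}$ for each label $(i,j)$ of a crossing. The two generators of one crossing are related by
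$$T_{-j,-i}=T_{ij}+\varepsilon c_ic_j .$$
The generators of a node commute with $c_l$ and $X_l$ for $l$ outside its support. Generators of distant nodes commute. The remaining relations are
$$T_{ij}^2=\varepsilon T_{ij}+1,\qquad T_{ij}c_i=c_jT_{ij},\qquad K_j^2=hK_j+1,\qquad K_jc_jK_j=-c_j, \tag{6}$$
$$T_{-j,-i}X_iT_{ij}=X_j,\qquad K_jX_j^{-1}-X_jK_j=hX_j^{-1}+h', \tag{7}$$
and
$$\begin{aligned}
T_{ij}T_{jl}T_{ij}&=T_{jl}T_{ij}T_{jl}&&\text{(chain)},\\
T_{i,-j}T_{-j,-i}-T_{ij}T_{j,-i}&=\kappa\, c_ic_j&&\text{(fork)},\\
K_jT_{ij}K_jT_{-j,-i}-T_{ij}K_jT_{-j,-i}K_j&=\kappa\, c_ic_j&&\text{(corner)},\\
K_jK_i-K_iK_j&=\kappa\, c_ic_j&&\text{(two walls)}.
\end{aligned}\tag{8}$$
Let $HC$ be defined in the same way, omitting the $X_i$ and all relations involving them.

In type $A_{n-1}$ these are the algebras of [O] and [JN]; the relations for the second label are redundant, as §5 shows. The second relation in (7) is the Bernstein–Lusztig relation with unequal parameters. When all parameters vanish, $HC=\mathcal C_n\rtimes W$.

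Choose one generator for each node, and let $T_w$ be their product along the chosen reduced word of $w$.

**Theorem 2.** *Define $H^-$ and $\widehat H^-$ by the data*
$$f=1-x^2,\qquad d_t=-2(hx+h'),\qquad a_s=-2-\varepsilon^2\ \text{(crossing)},\qquad a_t=-4-h^2\ \text{(wall)},$$
*and the following polynomials.*

| pair | $F_{st}(y)$ |
|---|---|
| distant | $y$ |
| chain | $y-2$ |
| fork | $y+2\varepsilon^2-2\kappa$ |
| corner | $y^2+2\varepsilon hy-4(4+h^2)-8\kappa$ |
| two walls | $y-4\kappa$ |

*For all values of the parameters there are superalgebra isomorphisms*
$$HC\cong\mathcal C_n\otimes H^-,\qquad \widehat{HC}\cong\mathcal C_n\otimes\widehat H^-,$$
*which fix the $c_i$ and send*
$$X_i\mapsto p_i+q_ic_i,\qquad T_{ij}\mapsto\tfrac12(c_i-c_j)R_s+\tfrac\varepsilon2(1-c_ic_j),\qquad K_j\mapsto\tfrac12(c_jR_t+h), \tag{9}$$
*where $s=(i,j)$ and $t=(j)$. The algebra $\widehat H^-$ is PBW. The elements*
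$$X^\gamma c^\eta T_w\qquad(\gamma\in\mathbb Z^n,\ \eta\in\{0,1\}^n,\ w\in W)$$
*form a $\Bbbk$-basis of $\widehat{HC}$, and those with $\gamma=0$ form a basis of $HC$.*

**Corollary 3.** *Let $W$ be of type $B_n$ or $D_n$, and let $u,v\in\mathbb C$. Take $\Bbbk=\mathbb C[[\hbar]]$, $\varepsilon=\hbar u$, $h=\sqrt2\,\hbar v$ and $h'=\kappa=0$. Then $\widehat{HC}[\hbar^{-1}]$ has a $\Bbbk$-form, free over $\Bbbk$, whose reduction modulo $\hbar$ is the degenerate affine Hecke–Clifford algebra of [KW1] with parameters $u$ and, in type $B_n$, $v$.*

### 2.5. Arbitrary Coxeter groups

Now let $(W,S)$ be arbitrary and let $\Bbbk$ be a commutative $\mathbb C$-algebra. Let $V$ be a finite-dimensional complex space with a symmetric bilinear form and vectors $\alpha_s$ such that
$$(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})\quad\text{whenever } m_{st}<\infty.$$
This includes $(\alpha_s,\alpha_s)=2$. The group $W$ acts by $sv=v-(v,\alpha_s)\alpha_s$.

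Put $P=\Bbbk\otimes\operatorname{Sym}V$, and write $p_v\in P$ for the image of $v\in V$. Let
$$Q:V\times V\to P$$
be a symmetric, bilinear, $W$-equivariant map with values of **degree at most two**. Let $B$ be the Clifford algebra over $P$ with odd generators $q_v$, linear in $v$, and relations $q_v^2=Q(v,v)$.

Fix $\varepsilon_s\in\Bbbk$, with $\varepsilon_s=\varepsilon_t$ when $m_{st}$ is odd. Let $\widehat H^-(W,Q)$ be generated by $B$ and the $R_s$, subject to (2) and
$$R_sp_v=p_{sv}R_s+\varepsilon_s(v,\alpha_s)q_{\alpha_s},\qquad R_sq_v=-q_{sv}R_s+\varepsilon_s\frac{Q(\alpha_s,v+sv)}{p_{\alpha_s}}. \tag{10}$$
The numerator changes sign under $s$, so the fraction lies in $P$.

**Theorem 4.** *For all $Q$, $a_s$ and $\varepsilon_s$, there is exactly one family $(F_{st})$ for which $\widehat H^-(W,Q)$ is PBW. It is given by*
$$r_{st}=\underbrace{g_sg_tg_s\cdots}_{m}+(-1)^m\underbrace{g_tg_sg_t\cdots}_{m},\qquad g_s=R_s-\varepsilon_s\frac{q_{\alpha_s}}{p_{\alpha_s}},\quad m=m_{st}. \tag{11}$$
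*If $W$ is finite, $\Bbbk$ is a field and $\det Q\neq0$, the even center of this algebra is $P^W$.*

Part of the assertion is that all the $p$'s and $q$'s cancel from (11) when it is expanded using (10) and $R_s^2=a_s$. Wang's algebra is the case $W=S_n$, $V=\mathbb C^n$, $Q(e_i,e_j)=\delta_{ij}(1-p_i^2)$, $a_s=-2-\varepsilon^2$.

## 3. A PBW criterion

Call the family $(F_{st})$ **compatible** if, for distinct $s,t,u\in S$:

1. $F_{su}=F_{tu}$ whenever $m_{st}$ is odd and $m_{su}=m_{tu}=2$;
2. $F_{st}=F_{tu}$ whenever $m_{st}=m_{tu}=3$ and $m_{su}=2$.

**Lemma 5** (a consequence of [ER]). *If $(F_{st})$ is compatible, the $R_w$ form a $\Bbbk$-basis of $H^-$.*

*Proof.* Modulo the quadratic relations,
$$r_{st}=\underbrace{R_sR_t\cdots}_{m}+(-1)^m\underbrace{R_tR_s\cdots}_{m}+\text{shorter words}. \tag{12}$$
By Tits' solution of the word problem, every word of length $\ell$ is therefore a combination of elements $R_w$ with $\ell(w)\le\ell$.

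Our conditions only identify some of the $a_s$ and some coefficients of the $F_{st}$. So the universal coefficient ring is a polynomial ring over $\mathbb Z$. It suffices to prove linear independence over that ring, and hence at its complex points with all $a_s\neq0$. Rescale the $R_s$, using the same factor at both ends of each odd edge. This preserves compatibility and lets us assume $a_s=1$.

Now $Y=R_sR_t+(R_sR_t)^{-1}$. The relation $r_{st}=0$ becomes $E_{st}(R_sR_t)=0$, where
$$E_{st}(z)=z^{m/2}F_{st}(z+z^{-1})\quad\text{or}\quad E_{st}(z)=(z-1)z^{(m-1)/2}F_{st}(z+z^{-1}),$$
according to the parity of $m$. This polynomial is monic of degree $m$. Its roots have product $1$ and form a multiset stable under inversion. Thus $H^-$ is one of the algebras $\widetilde A_v$ of [ER, §2.2].

By [ER, Theorem 1.1], the $R_w$ form a basis if and only if this holds for every finite parabolic subgroup of rank three. The rank three conditions are listed in [ER, §4], as equations in the elementary symmetric functions $e_k$ of the roots of the three polynomials $E$. Here each polynomial satisfies $e_m=1$ and $e_k=e_{m-k}$. After this substitution all the listed equations are identities, except in two cases:

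- for exponents $(2,2,m)$ with $m$ odd, the two quadratic polynomials must agree;
- for exponents $(2,3,3)$, the two cubic polynomials must agree.

These are conditions 1 and 2. ∎

Suppose $W$ acts on a $\Bbbk$-algebra $B$ by automorphisms $\sigma_w$. Suppose also that we have $\Bbbk$-linear maps $D_s:B\to B$ with
$$D_s(bb')=D_s(b)b'+\sigma_s(b)D_s(b'),\qquad D_s^2=0,\qquad \sigma_sD_s+D_s\sigma_s=0. \tag{13}$$
Let $\widetilde H=\Bbbk\langle R_s\rangle/(R_s^2-a_s)$. It is free over $\Bbbk$ on the words with no two equal adjacent letters. Let $\widetilde A$ be generated by $B$ and $\widetilde H$, with
$$R_sb=\sigma_s(b)R_s+D_s(b). \tag{14}$$
Let $w_{st}$ be the longest element of $\langle s,t\rangle$. Call $r\in\widetilde A$ **normal for $\{s,t\}$** if $rb=\sigma_{w_{st}}(b)r$ for all $b\in B$.

**Lemma 6.** *We have $\widetilde A=B\otimes\widetilde H$ as a module. Put $A=\widetilde A/(r_{st})$.*

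*(a) If $(F_{st})$ is compatible and each $r_{st}$ is normal for $\{s,t\}$, then $A=B\otimes H^-$ and $A$ is PBW.*

*(b) If $A$ is PBW, then each $r_{st}$ is normal for $\{s,t\}$.*

*Proof.* First impose only (14). The resulting algebra is spanned by the products $bx$ with $x\in\Bbbk\langle R_s\rangle$. It acts on $B\otimes\Bbbk\langle R_s\rangle$, with $B$ acting by left multiplication and
$$R_s(b\otimes x)=\sigma_s(b)\otimes R_sx+D_s(b)\otimes x.$$
Evaluation on $1\otimes1$ identifies the algebra with $B\otimes\Bbbk\langle R_s\rangle$.

Suppose an ideal $I\subset\Bbbk\langle R_s\rangle$ is generated by elements $r$ with $rB\subset Br$. Then (14) shows that $BI$ is a two-sided ideal, and the quotient is $B\otimes(\Bbbk\langle R_s\rangle/I)$. By (13), $R_s^2-a_s$ commutes with $B$, which gives the first assertion. The same argument applied to the ideal $(r_{st})\subset\widetilde H$, together with Lemma 5, gives (a).

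For (b), by (12) the element $r_{st}b-\sigma_{w_{st}}(b)r_{st}$ is a left $B$-combination of alternating words in $R_s,R_t$ of length less than $m_{st}$. These are the unique reduced words of distinct elements of $W$. The combination vanishes in $A$, so all its coefficients vanish. ∎

Both of our families fit this setting. In §2.3, regard $p_i,q_i$ as $p_{e_i},q_{e_i}$, with $W$ acting through $S_n$, and put $\alpha_s=e_{|i|}-e_{|j|}$ and $\varepsilon_s=\varepsilon$ for a crossing $s=(i,j)$. In both families set
$$\sigma_w(p_v)=p_{wv},\qquad \sigma_w(q_v)=(-1)^{\ell(w)}q_{wv}.$$
The algebra $B$ is free over $P$ on the ordered square-free monomials in the $q$'s. Let $P'\supset P$ and $B'\supset B$ be obtained by inverting all the $p_{w\alpha_s}$, which are not zero divisors.

For a wall $t=(j)$, let $D_t$ be the contraction of the Clifford algebra, linear over $P'$, with $D_t(q_j)=d_t(p_j)$ and $D_t(q_l)=0$ for the other generators. Since $\sigma_t$ is the parity automorphism, (13) is the standard property of contractions.

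For every other generator $s$, put
$$\delta_s=\varepsilon_s q_{\alpha_s}/p_{\alpha_s},\qquad D_s(b)=\delta_sb-\sigma_s(b)\delta_s.$$
Then (13) holds because $\sigma_s(\delta_s)=-\delta_s$ and $\delta_s^2\in P'$. Evaluating $D_s$ on generators gives (3) and (10), so $D_s$ preserves $B$.

We may thus compute in $\widetilde A'=B'\otimes\widetilde H\supset\widetilde A$. There the elements $g_s=R_s-\delta_s$, which generalize Wang's intertwiners, satisfy
$$g_sb=\sigma_s(b)g_s,\qquad g_s^2=a_s-\delta_s^2\in P'. \tag{15}$$

## 4. Proof of Theorem 1

For each kind of pair we exhibit a normal element of $\widetilde A$.

**Disjoint supports.** This covers distant pairs and two walls. Let $b$ be $p_l$ or $q_l$, and let $\pi=(-1)^{|b|}$. We may assume $l$ is outside the support of $t$. Then $R_t$ supercommutes with $b$, $\sigma_s(b)$ and $D_s(b)$, and $D_s(b)$ has parity opposite to $b$. Hence
$$Yb=\pi\sigma_s(b)R_sR_t+\pi D_s(b)R_t+\pi\sigma_s(b)R_tR_s-\pi D_s(b)R_t=\sigma_s\sigma_t(b)Y.$$
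So $Y$ is normal. For two walls $\sigma_s\sigma_t=1$, so constants are normal too.

**Fork.** Here $\sigma_s=\sigma_t$ and $\delta_s=\delta_t$. By (15),
$$Y=\{g_s,g_t\}+2\delta_s^2, \tag{16}$$
which commutes with $B$. So $Y$ and all constants are normal.

**Chain.** Rename the indices so that the supports are $\{1,2\}$ and $\{2,3\}$. Put
$$x=\delta_s=\varepsilon\frac{q_1-q_2}{p_1-p_2},\qquad y=\delta_t=\varepsilon\frac{q_2-q_3}{p_2-p_3},\qquad z=\varepsilon\frac{q_3-q_1}{p_3-p_1}.$$
With $\omega=q_1q_2+q_2q_3+q_3q_1$ we have
$$(q_1-q_2)(q_2-q_3)=\omega-f(p_2),\qquad (q_2-q_3)(q_1-q_2)=-\omega-f(p_2),$$
and the cyclic analogues. Since $\sum_{\rm cyc}(p_1-p_2)^{-1}(p_2-p_3)^{-1}=0$, it follows that
$$xy+yz+zx=yx+zy+xz=\Omega,\qquad\text{where }\Omega=\varepsilon^2f[p_1,p_2,p_3].$$
The automorphism $\sigma_s$ sends $(x,y,z)$ to $(-x,-z,-y)$, and $\sigma_t$ sends it to $(-z,-y,-x)$. Expanding $(g_s+x)(g_t+y)(g_s+x)$ by (15) gives
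$$R_sR_tR_s=g_sg_tg_s+yg_sg_t+xg_tg_s+(zx+xy)g_s-xz\,g_t-z(a_s-x^2)+xyx.$$
Subtract the same formula with $(s,x)$ and $(t,y)$ interchanged. The terms free of $g$'s give
$$zx^2-zy^2+xyx-yxy=(xy+yz+zx)x-y(xy+yz+zx)=\Omega(x-y).$$
The terms linear in the $g$'s give $\Omega(g_s-g_t)$, and the quadratic terms cancel. Therefore
$$R_sR_tR_s-R_tR_sR_t-\Omega(R_s-R_t)=g_sg_tg_s-g_tg_sg_t, \tag{17}$$
and this element is normal.

**Corner.** Let $s=(i,j)$ and $t=(j)$, and write $g=g_s$. Here $\sigma_{w_{st}}=1$. We have $Y=Y_1+Y_0$, where
$$Y_1=\{g,R_t\},\qquad Y_0=\{\delta_s,R_t\}=-\frac{\varepsilon\, d_t(p_j)}{p_i-p_j}\in P'.$$
Put $\Lambda=Y_0+\sigma_s(Y_0)=\varepsilon\,d_t[p_i,p_j]$. Since $Y_1Y_0=\sigma_s(Y_0)Y_1$,
$$Y^2-\Lambda Y=Y_1^2-Y_0\sigma_s(Y_0)=\{R_t,\,gR_tg\}+2a_tg^2-Y_0\sigma_s(Y_0).$$
The last two terms lie in $P'$. Both $\theta=R_t$ and $\theta'=gR_tg$ commute with $P'$, and their anticommutators with each $q_l$ lie in $P'$. Hence
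$$[\{\theta,\theta'\},q_l]=[\theta,\{\theta',q_l\}]+[\theta',\{\theta,q_l\}]=0.$$
So $Y^2-\Lambda Y$ is normal, and so are the constants.

**Sufficiency.** Under the conditions of the theorem, every $r_{st}$ is normal by the calculations above. Compatibility condition 2 is clear. In condition 1, $s$ and $t$ form a chain. If $u$ formed a fork with one of them, it would form a chain with the other. So $u$ is distant from both, and $F_{su}=F_{tu}=y$. Lemma 6(a) now applies.

**Necessity.** Suppose $\widehat H^-$ is PBW. By Lemma 6(b), $r_{st}$ is normal. Subtract from it the normal element found above, and for a corner also subtract $F_{st}(0)$. For a distant pair, a chain and a corner, what remains is a normal element of the form $\rho$, $\rho(R_s-R_t)$ and $\rho Y$ respectively, with $\rho\in P$. We must show $\rho=0$.

For a distant pair, $w_{st}$ moves some $p_l$, so $\rho=0$. For a chain, test normality on $p_1$: the coefficient of $R_s$ gives $\rho(p_2-p_3)=0$. For a corner, test on $p_i$: the coefficient of $R_sR_t$ gives $\rho(p_j-p_i)=0$. ∎

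## 5. Proof of Theorem 2

We show that (9) is an invertible change of generators which turns one presentation into the other. For the nodes of type $A$, this change of generators is Wang's.

**Step 1: relations (5).** Put $p_i=\frac12(X_i+X_i^{-1})$ and $q_i=\frac12(X_i-X_i^{-1})c_i$, so that $X_i^{\pm1}=p_i\pm q_ic_i$. These formulas respect our conventions for negative indices. As in [W1], relations (5) say exactly that the $p_i,q_i$ supercommute with $\mathcal C_n$ and satisfy the relations of $B$ with $f=1-x^2$.

**Step 2: relations (6).** For a crossing $s=(i,j)$ put
$$e=c_ic_j,\qquad\alpha=c_i-c_j,\qquad\lambda=\varepsilon(1-e),\qquad\bar\lambda=\varepsilon(1+e).$$
Then $e^2=-1$ and $\alpha^2=2$. Define $\varphi$ and $R_s$ by
$$2T_{ij}=\varphi+\lambda,\qquad 2T_{-j,-i}=\varphi+\bar\lambda,\qquad\varphi=\alpha R_s.$$
The element $R_s$ does not depend on the label.

The first two relations in (6) give $T_{ij}^{-1}=T_{ij}-\varepsilon=\frac12(\varphi-\bar\lambda)$ and $T_{ij}^{-1}c_j=c_iT_{ij}^{-1}$. Since $\lambda c_i=c_j\lambda$ and $\bar\lambda c_j=c_i\bar\lambda$, they imply $\varphi c_i=c_j\varphi$ and $\varphi c_j=c_i\varphi$. Together with the commutation with the other $c_l$, this says that $R_s$ anticommutes with every $c_l$.

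Conversely, suppose $R_s$ anticommutes with every $c_l$. Then $T_{ij}$ has the required relations with the $c_l$, and
$$(2T_{ij}-\varepsilon)^2=(\varphi-\varepsilon e)^2=-2R_s^2-\varepsilon^2.$$
So the quadratic relation is equivalent to $R_s^2=-2-\varepsilon^2$.

For a wall $t=(j)$, define $\chi$ and $R_t$ by $\chi=2K_j-h=c_jR_t$. The last two relations in (6) say that $\chi^2=4+h^2$ and $\chi c_j=-c_j\chi$. Together with the commutation with the other $c_l$, they say that $R_t$ anticommutes with every $c_l$ and $R_t^2=-4-h^2$.

From now on we assume the relations of Steps 1 and 2.

**Step 3: relations with the $X_l$.** Write $R=R_s$. The first relation in (7) is equivalent to $(\varphi+\bar\lambda)X_i-X_j(\varphi-\bar\lambda)=0$. Using $\bar\lambda=\varepsilon\alpha c_i$ and $X_j\alpha=\alpha(p_j+q_jc_i)$, the left side equals
$$\alpha\Big(\big(Rp_i-p_jR-\varepsilon(q_i-q_j)\big)+c_i\big(Rq_i+q_jR+\varepsilon(p_i+p_j)\big)\Big).$$
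Inside the large parentheses, the first summand anticommutes with $c_i$ and the second commutes with it. So the relation holds if and only if both vanish, which is (3). The relation (7) for the other label is obtained from this one by taking inverses.

The second relation in (7) is equivalent to $\chi X_j^{-1}-X_j\chi=2(hp_j+h')$. Its left side equals $c_j[R_t,p_j]-\{R_t,q_j\}$. Separating the terms by conjugation with $c_j$ gives (4).

For $l$ outside the support of $s$, the generator of $s$ commutes with $X_l^{\pm1}$ if and only if $R_s$ does. This holds if and only if $R_s$ commutes with $p_l$ and anticommutes with $q_l$.

**Step 4: relations between two nodes.**

*Disjoint supports.* The generator of a node $s$ has the form $\frac12\beta_sR_s$ plus an even element of $\mathcal C_n$, where $\beta_s$ is $c_i-c_j$ or $c_j$. Both Clifford elements involve only the support of $s$. The commutator of the generators of $s$ and $t$ is therefore $-\frac14\beta_s\beta_tY$. This gives $Y=0$ for a distant pair and $Y=4\kappa$ for two walls.

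*Chain.* Let $s=(i,j)$, $t=(j,l)$ and $\beta=c_j-c_l$. Then
$$2T_{ij}=\alpha(R_s-\varepsilon c_j),\qquad 2T_{jl}=\beta(R_t-\varepsilon c_l).$$
Moving $\alpha$ to the left past a factor $R-\varepsilon c_k$ produces a sign and interchanges $c_i$ and $c_j$. Likewise $\beta$ interchanges $c_j$ and $c_l$. Also $\alpha\beta\alpha=\beta\alpha\beta=-2(c_i-c_l)$. Put
$$N=(R_s-\varepsilon c_l)(R_t-\varepsilon c_l)=R_sR_t+\varepsilon c_l(R_s-R_t)+\varepsilon^2.$$
We obtain
$$4T_{ij}T_{jl}T_{ij}=(c_i-c_l)N(R_s-\varepsilon c_j),\qquad 4T_{jl}T_{ij}T_{jl}=(c_i-c_l)(R_t-\varepsilon c_j)N.$$
Since $N$ commutes with $c_j$ and $R_s^2=R_t^2$, the difference is $c_i-c_l$ times
$$NR_s-R_tN=R_sR_tR_s-R_tR_sR_t+\varepsilon^2(R_s-R_t)=(R_s-R_t)(Y-2).$$

*Fork.* Let $s=(i,j)$, $t=(i,-j)$ and $\psi=(c_i+c_j)R_t$. Then $2T_{i,-j}=\psi+\bar\lambda$ and $2T_{j,-i}=\psi+\lambda$. Both $\varphi$ and $\psi$ anticommute with $e$. Moreover $\psi\varphi=2eR_tR_s$ and $\varphi\psi=-2eR_sR_t$. Four times the left side of the fork relation is therefore
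$$(\psi+\bar\lambda)(\varphi+\bar\lambda)-(\varphi+\lambda)(\psi+\lambda)=[\psi,\varphi]+\bar\lambda^2-\lambda^2=2e(Y+2\varepsilon^2).$$
The relation is equivalent to $Y+2\varepsilon^2=2\kappa$.

*Corner.* Let $s=(i,j)$ and $t=(j)$. Sixteen times the left side of the corner relation is $[\chi,M]$, where $M=(\varphi+\lambda)(\chi+h)(\varphi+\bar\lambda)$. Both $\varphi$ and $\chi$ anticommute with $e$ and have scalar squares. Hence
$$M=\varphi\chi\varphi+(\bar\lambda\varphi\chi+\lambda\chi\varphi)+\lambda^2\chi+2h\lambda\varphi+\text{a scalar},$$
and the term in parentheses commutes with $\chi$. Using $\chi\varphi=(1+e)R_tR_s$, $\varphi\chi=(1-e)R_sR_t$ and $(1\pm e)^2=\pm2e$, we get
$$\begin{aligned}[\chi,M]&=(\chi\varphi)^2-(\varphi\chi)^2+(\bar\lambda^2-\lambda^2)\chi^2+2h(\bar\lambda\chi\varphi-\lambda\varphi\chi)\\
&=2e\big(Y^2-2a_sa_t+2\varepsilon^2(4+h^2)+2\varepsilon hY\big)\\
&=2e\big(Y^2+2\varepsilon hY-4(4+h^2)\big).\end{aligned}$$
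The relation is equivalent to $Y^2+2\varepsilon hY-4(4+h^2)=8\kappa$.

Steps 1–4 prove the isomorphism for $\widehat{HC}$. Steps 2 and 4 prove it for $HC$.

**Step 5: bases.** For a chain, $a_s-\varepsilon^2f[x_1,x_2,x_3]=-2$. For a corner, $-\varepsilon\,d_t[x_1,x_2]=2\varepsilon h$. These are exactly the coefficients found in Step 4, so Theorem 1 applies.

Thus the $R_w$ form a basis of $\widehat{HC}$ over $\mathcal C_n\otimes B$, and a basis of $HC$ over $\mathcal C_n$. By (5), the algebra $\mathcal C_n\otimes B$ has basis $X^\gamma c^\eta$. By (9), $T_w$ equals a unit of $\mathcal C_n$ times $R_w$, plus a $\mathcal C_n$-combination of elements $R_{w'}$ with $\ell(w')<\ell(w)$. The basis statements follow. ∎

**Remark.** Two natural approaches fail in type $D$.

First, one cannot keep the Iwahori–Hecke relation $[T_{ij},T_{i,-j}]=0$. Indeed $4[T_{ij},T_{i,-j}]=-2e\big(Y+\varepsilon(\varphi+\psi)\big)$. If this vanished, conjugating by $c_i$ and $c_j$ would give $\varepsilon R_s=\varepsilon R_t=0$.

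Second, by (16) the intertwiners of a fork do not anticommute when $\varepsilon^2\ne0$. So the usual proof of a basis theorem, through braid relations for intertwiners, is unavailable.

## 6. Proof of Corollary 3

Let $A_\hbar$ be the algebra of §2.3 with generators $\tilde p_i,\tilde q_i,R_s$, with the $a_s$ and $F_{st}$ of Theorem 2, and with
$$\tilde\varepsilon=u,\qquad\tilde f=-2x-\hbar^2x^2,\qquad\tilde d_t=-2\sqrt2\,v(1+\hbar^2x).$$
We have $\tilde\varepsilon^2\tilde f[x_1,x_2,x_3]=-\varepsilon^2$ and $\tilde\varepsilon\,\tilde d_t[x_1,x_2]=-2\varepsilon h$. So $A_\hbar$ is PBW by Theorem 1, and in particular it is free over $\Bbbk$.

After inverting $\hbar$, the substitution $p_i=1+\hbar^2\tilde p_i$, $q_i=\hbar\tilde q_i$ identifies the presentation of $A_\hbar$ with that of $\widehat H^-$. By Theorem 2, $L=\mathcal C_n\otimes A_\hbar$ is a free $\Bbbk$-form of $\widehat{HC}[\hbar^{-1}]$.

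The algebra $L$ contains the elements $x_i=(X_i-1)/\hbar=\tilde q_ic_i+\hbar\tilde p_i$. Modulo $\hbar$, the $c_i$, $T_{ij}$ and $K_j$ satisfy the relations of $\mathcal C_n\rtimes W$. The $x_i$ commute with each other, and $x_{-i}=-x_i$. Each $x_i$ anticommutes with $c_i$. It commutes with the other Clifford generators and with the generators of nodes whose support does not contain $|i|$. Dividing (7) by $\hbar$ gives, modulo $\hbar$,
$$x_jT_{ij}-T_{ij}x_i=u(1+c_ic_j),\qquad K_nx_n+x_nK_n=-\sqrt2\,v.$$
These are the defining relations of [KW1, §3]. So the algebra of [KW1] maps to $L/\hbar L$.

That algebra is spanned by the monomials $x^\gamma c^\eta w$ with $\gamma\in\mathbb Z_{\ge0}^n$. Their images form a basis of $L/\hbar L$, because $A_\hbar$ is PBW and $\tilde p_i\equiv-\frac12\tilde q_i^{\,2}$. The map is therefore an isomorphism. ∎

## 7. Proof of Theorem 4

Fix $s\ne t$ with $m=m_{st}<\infty$. In Steps 1–3, $\widetilde H$, $\widetilde A$ and $\widetilde A'$ are formed with the two generators $R_s,R_t$. Let $G\in\widetilde A'$ be the right side of (11). By (15), $Gb=\sigma_{w_{st}}(b)G$ for all $b\in B'$.

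Write $s_1,s_2,s_3,\ldots=s,t,s,\ldots$ and put $\gamma_l=s_1\cdots s_{l-1}(\alpha_{s_l})$ for $1\le l\le m$. These are the positive roots of the dihedral group, at successive angles $\pi/m$ from $\gamma_1=\alpha_s$ to $\gamma_m=\alpha_t$. The word beginning with $t$ gives the same roots in reverse order.

**Step 1: $G$ has no poles.** This step is in the spirit of the residue construction of Hecke algebras [GKV].

For a root $\gamma=w\alpha_r$, with $w\in\langle s,t\rangle$ and $r\in\{s,t\}$, put
$$\varepsilon_\gamma=\varepsilon_r,\qquad N_\gamma=\varepsilon_r^2Q(\gamma,\gamma)-a_rp_\gamma^2\in P.$$
These are well defined, and they satisfy $N_{-\gamma}=N_\gamma$ and $\sigma_w(N_\gamma)=N_{w\gamma}$. The elements
$$J_r=p_{\alpha_r}g_r=p_{\alpha_r}R_r-\varepsilon_rq_{\alpha_r}\in\widetilde A$$
satisfy $J_rb=\sigma_r(b)J_r$ and $J_r^2=N_{\alpha_r}$.

Let $J(l)=J_sJ_t\cdots$ and $J'(l)=J_tJ_s\cdots$, each with $l$ factors. With $\Delta=p_{\gamma_1}\cdots p_{\gamma_m}$, we have
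$$\Delta G=J(m)+(-1)^mJ'(m).$$
We claim that this lies in $p_\gamma\widetilde A$ for each $\gamma=\gamma_{i+1}$, $0\le i<m$. Put $j=m-1-i$. Interchanging $s$ and $t$ if necessary, assume $i\le j$.

In $J(m)$, expand the factor in position $i+1$ as $p_{\alpha_r}R_r-\varepsilon_rq_{\alpha_r}$, and move $p_{\alpha_r}$ and $q_{\alpha_r}$ to the far left. They become $p_\gamma$ and $(-1)^iq_\gamma$. In the second term, the factors on the two sides of the vacated position pair off into $i$ squares. This gives
$$J(m)\equiv-(-1)^i\varepsilon_\gamma q_\gamma\,N_{\gamma_1}\cdots N_{\gamma_i}\,J'(j-i)\pmod{p_\gamma\widetilde A}.$$
In $J'(m)$ the root $\gamma$ occurs in position $j+1$, and the same procedure gives
$$J'(m)\equiv-(-1)^j\varepsilon_\gamma q_\gamma\,N_{\gamma_{i+2}}\cdots N_{\gamma_{2i+1}}\,J'(j-i)\pmod{p_\gamma\widetilde A}.$$
The reflection in $\gamma$ sends $\gamma_{i+1-l}$ to $-\gamma_{i+1+l}$ for $1\le l\le i$, and it acts trivially on $P/p_\gamma P$. So the two products of $N$'s are congruent modulo $p_\gamma$. Since $(-1)^i+(-1)^{m+j}=0$, the claim follows.

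The $p_{\gamma_l}$ are pairwise coprime in $\operatorname{Sym}V$, and $\widetilde A$ is a free left $\operatorname{Sym}V$-module. Hence $\Delta G\in\Delta\widetilde A$, that is, $G\in\widetilde A$.

**Step 2: $G$ has constant coefficients.** Give $p_v$ and $q_v$ degree $1$, and give inverted linear forms degree $-1$. Because $\deg Q\le2$, the basis of $B'$ over $P'$ then defines an algebra filtration of $B'$. The $\sigma_r$ preserve it, and each $\delta_r$ has degree at most $0$.

Hence $B'_{\le0}\otimes\widetilde H$ is a subalgebra of $\widetilde A'$. It contains $g_s$ and $g_t$, and therefore $G$. Since $B\cap B'_{\le0}=\Bbbk$, Step 1 gives $G\in\widetilde H$. The element $G$ has the parity of $m$, and its leading terms are those in (12).

**Step 3: $G$ has the form required in §2.1.** Let $s'=s$ if $m$ is even and $s'=t$ if $m$ is odd. Define $g(l)$ and $g'(l)$ in the same way as $J(l)$ and $J'(l)$. The element $ts\cdots$ of length $m-1$ sends $\alpha_{s'}$ to $\alpha_s$. So (15) gives
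$$g_s\,g(m)=g_s^2\,g'(m-1)=g'(m)\,g_{s'},\qquad g_s\,g'(m)=g(m+1)=g(m)\,g_{s'}.$$
Thus $g_sG=(-1)^mGg_{s'}$. Also $\delta_sG=(-1)^mG\delta_{s'}$, because $w_{st}\alpha_{s'}=-\alpha_s$. Adding these,
$$R_sG=(-1)^mGR_{s'}. \tag{18}$$

The element $Y$ is central in $\widetilde H$. Comparing leading words shows that $1,R_s,R_t,R_sR_t$ is a basis of $\widetilde H$ over the polynomial ring $\Bbbk[Y]$.

If $m$ is even, write $G=F(Y)+E(Y)R_sR_t$. Then (18) reads $E(Y)(2a_sR_t-YR_s)=0$, so $E=0$.

If $m$ is odd, write $G=F(Y)R_s+E(Y)R_t$. Then (18) reads $(F(Y)+E(Y))(a_s+R_sR_t)=0$, so $E=-F$.

In both cases the leading terms show that $F$ is monic of degree $\lfloor m/2\rfloor$. We take $F_{st}=F$.

**Step 4: existence.** Suppose $w\in W$ sends the pair $(\alpha_s,\alpha_t)$ to another pair of simple roots with the same parameters. The automorphism $p_v\mapsto p_{wv}$, $q_v\mapsto q_{wv}$ of $B$ carries the construction of $G$ for one pair to that for the other. So the two polynomials $F$ agree.

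For compatibility condition 1, take $w\in\langle s,t\rangle$ with $w\alpha_s=\alpha_t$; it fixes $\alpha_u$. For condition 2, take $w=stu$, which sends $(\alpha_s,\alpha_t)$ to $(\alpha_t,\alpha_u)$. Thus $(F_{st})$ is compatible, and Lemma 6(a) shows that $\widehat H^-(W,Q)$ is PBW.

**Step 5: uniqueness.** Suppose another family, with relators $r'_{st}$, gives a PBW algebra. By Lemma 6(b), $r'_{st}-G$ is normal. It is a combination of words of length less than $m$.

If it is nonzero, choose a longest word occurring in it. Let $\rho\ne0$ be its coefficient, and let $w\ne w_{st}$ be the element it represents. Normality gives $\rho(p_{wv}-p_{w_{st}v})=0$ for all $v$. This is impossible, since $\langle s,t\rangle$ acts faithfully on $V$.

**Step 6: the center.** For $\pi\in P$ we have $D_s(\pi)=\delta_s(\pi-\sigma_s\pi)$, so $P^W$ is central.

Conversely, let $z=\sum b_wR_w$ be even and central, and choose a longest $w$ with $b_w\ne0$. Commuting $z$ with $p_v$ gives $b_w(p_{wv}-p_v)=0$ for all $v$. A finite $W$ acts faithfully on $V$, so $w=1$ and $z\in B$. Even central elements of a nondegenerate Clifford algebra over the fraction field of $P$ are scalars, so $z\in P$. Commuting with the $R_s$ then gives $z\in P^W$. ∎

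**Example.** For every $W$ one may take $Q(v,w)=\mu_0(v,w)+\mu\,p_vp_w$ with $\mu_0,\mu\in\Bbbk$. Suppose $W$ is simply laced, for instance of type $E_6$, $E_7$ or $E_8$, and all $\varepsilon_s=\varepsilon$. For $m=2$, (11) equals $Y-\{\delta_s,\delta_t\}$. For $m=3$, the calculation of (17) applies with $\Omega=3\mu\varepsilon^2$. The relations are therefore
$$\{R_s,R_t\}=2\mu\varepsilon^2\quad(m_{st}=2),\qquad R_sR_tR_s-R_tR_sR_t=3\mu\varepsilon^2(R_s-R_t)\quad(m_{st}=3).$$
So the spin braid relations are deformed in the exceptional types as well.
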